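\documentclass[11pt]{amsart}
\usepackage{amssymb,amscd,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\NN}{\mathbb N}\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}\newcommand{\oM}{\overline{\mathcal M}}\newcommand{\cO}{\mathcal O}
\newcommand{\sM}{\mathscr M}
\newcommand{\fD}{\mathfrak D}\newcommand{\fE}{\mathfrak E}\newcommand{\fK}{\mathfrak K}
\newcommand{\fM}{\mathfrak M}\newcommand{\fN}{\mathfrak N}\newcommand{\fP}{\mathfrak P}
\newcommand{\fQ}{\mathfrak Q}\newcommand{\fU}{\mathfrak U}\newcommand{\fW}{\mathfrak W}
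\newcommand{\fX}{\mathfrak X}\newcommand{\fZ}{\mathfrak Z}
\newcommand{\vir}[1]{[\![#1]\!]}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ev}{ev}\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[The degeneration formula in arbitrary characteristic]{The degeneration formula for stable log maps in positive and mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove cycle and numerical versions of the degeneration formula for projective log smooth families over a discrete valuation ring of arbitrary, possibly mixed, characteristic. The special fibre may have strata of any depth, and the residue characteristic may divide the degree, the multiplicities and the contact orders. The formula computes all descendant invariants of a smooth generic fibre, including those with insertions from vanishing cohomology. An example shows that log smoothness cannot be weakened to normal crossings.
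\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
A degeneration formula computes the Gromov--Witten invariants of the generic fibre of a family from curves in the pieces of the special fibre. For two components meeting along a smooth divisor it is due to Li--Ruan \cite{LR}, Ionel--Parker \cite{IP} and J.~Li \cite{Li}. Kim, Lho and Ruddat \cite{KLR} proved it as an identity of cycles on the stack of stable log maps of \cite{AC,Ch,GS}. For deeper strata, the virtual class was decomposed by rigid tropical curves in \cite{ACGS1}. The summands were glued by Parker \cite{Pa} for exploded manifolds, in \cite{ACGS2,Wu} with punctured maps, and by Ranganathan \cite{Ra} with expansions. Maulik and Ranganathan obtained a numerical formula \cite{MR1} and treated vanishing cohomology \cite{MR2}. All of these degeneration formulae are in characteristic zero. See \cite{HHS} for splitting theorems of a different kind.

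Poma constructed Gromov--Witten theory in mixed characteristic for varieties with good reduction. She asked for a degeneration formula in that setting, which would compute invariants in characteristic zero from simpler ones in characteristic $p$ \cite[\S1.2]{Po}. Theorems~\ref{thm-cycle}, \ref{thm-num} and \ref{thm-all} provide it for all projective log smooth models. One cannot simply lift the pieces to characteristic zero. For instance, Mumford's fake projective plane \cite{Mu} is a rigid surface with a log smooth model over $\ZZ_2$. The normalization of the special fibre is $\mathbb P^2_{\mathbb F_2}$ blown up in its seven rational points, and its boundary contains the seven rational lines. This configuration does not exist in characteristic zero.

There are three difficulties in characteristic $p$. The moduli stacks are not Deligne--Mumford, the gluing map of \cite{KLR} is not \'etale, and the necessary base changes are wild or inseparable. We deal with them by showing that the stack of basic log maps to the Artin fan is the normalization of a closed substack of the stack of ordinary maps. All comparison morphisms then come from the universal property of normalization, and log structures have to be glued only at generic points.

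Several ideas are taken from characteristic zero. Working over the Artin fan and the stack of contractions in \S\ref{sec-subdivide} follow Abramovich--Wise \cite{AW}; for main components in this context see \cite{BNR}. Subdividing the target along a tropical curve comes from \cite{ACGS1,Ra}, and the obstruction theory relative to evaluation spaces from \cite{ACGS2}. Flattening the evaluation maps and inserting the strict transform of the diagonal is due to \cite{Ra,MR1}. Reaching vanishing cohomology through a resolved fibre power of the family is due to \cite{MR2}. The weighted formula of Theorem~\ref{thm-all} replaces the Hodge theory used there, and does not need the weight--monodromy conjecture.

\subsection*{Conventions}
Let $R$ be a complete discrete valuation ring with uniformizer $t$, fraction field $K$ and algebraically closed residue field $k$ of characteristic $p\ge0$. Every discrete valuation ring has an extension of this kind with the same uniformizer. We give $B=\Spec R$ the log structure of its closed point, and $\mathbf k$ is the induced log point. A subscript $0$ denotes the special fibre. Log structures are fine and saturated (fs). Chow groups have rational coefficients, and cohomology is $\ell$-adic with $\ell\ne p$. All proper morphisms of stacks that occur have finite relative diagonal, and finite morphisms are representable.

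\section{Geometric setup and the main results}\label{sec-setup}

\subsection{Targets and models}
For a finite set $I$, the stack $\cA^I=[\mathbb A^I/\Gm^I]$ classifies line bundles with sections $(L_i,s_i)_{i\in I}$. Fix multiplicities $m\in\NN^I\setminus\{0\}$ and put
\[\cA=\cA^I\times_{\cA^1}B,\]
where the two maps to $\cA^1$ are given by $\prod s_i^{m_i}$ and by $t$. Indices with $m_i=0$ describe a horizontal boundary. A \emph{target} is an equidimensional projective $k$-scheme $X$ with a smooth morphism to $\cA_0$. A \emph{model} is a connected projective $B$-scheme $\fX$ with a smooth morphism to $\cA$. Its special fibre $X$ is a target, and we write $X_K$ for its generic fibre. In both cases smoothness is equivalent to log smoothness for the induced log structure \cite[Thm.~4.6, Cor.~5.25]{Ol}.

Any projective log smooth $B$-scheme is log regular. It therefore has a log blow-up which is regular with simple normal crossings boundary \cite[Thms.~5.4, 5.10]{Ni}, and the connected components of this blow-up are models. The blow-up does not change a generic fibre with trivial log structure. So models cover all projective varieties with projective log smooth reduction.

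Fix a genus $g$, contact orders $c_1,\dots,c_n\in\NN^I$ with $m\cdot c_j=0$, and a curve class $\beta\colon\Pic X\to\ZZ$. Assume $\beta\ne0$ or $2g-2+n>0$. For a model, $\beta$ is given on $\Pic\fX$, and on $X$ we take all of its extensions together. Let $M$ be the stack of ordinary stable maps to $X$, and $\sM=\sM(X/\mathbf k)$ the stack of basic stable log maps, with these data.

\begin{theorem}\label{thm-found}
The stack $\sM$ is finite over $M$, hence proper, and carries a natural virtual class $\vir\sM$. If $X$ is the special fibre of a model, then $\vir\sM$ is the specialization of $\vir{\sM(X_K)}$ in the proper family $\sM(\fX/B)$.
\end{theorem}

\subsection{Cycle version}\label{sec-cycle}
The formula is a sum over rigid tropical curves $\tau$ in the polyhedron $\{x\in\RR^I_{\ge0}\mid m\cdot x=1\}$. In \S\ref{sec-graphs} we choose, for each tropical curve $\tau$ without contracted edges, an \emph{adapted subdivision}. Any choice will do. It yields a ramified cover $B'\to B$, a target $\tilde X\to X$ with index set $\tilde I$, and a subdivision $\Gamma$ of the graph of $\tau$.

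Each vertex $V$ of $\Gamma$ has a genus $g_V$ and an index $r(V)\in\tilde I$ of multiplicity one. The scheme $X_V=\{s_{r(V)}=0\}\subset\tilde X$ is smooth and projective. We give it the log structure of the simple normal crossings divisor cut out by the other $s_i$. Each edge $e$ has a weight $w_e>0$, and we put $l_\Gamma=\operatorname{lcm}(w_e)$, with $l_\Gamma=1$ if there are no edges.

A \emph{flag} $x$ at $V$ is a half-edge or a leg. It has a contact order $c_x\in\NN^{\tilde I\setminus r(V)}$. For a half-edge of $e$ leading to $V'$, this is $w_e$ at $r(V')$ and zero elsewhere. Given classes $\beta_V$ on the $X_V$, let $\sM_V$ be the stack of basic stable log maps to $X_V$ over the trivial log point, of genus $g_V$ and class $\beta_V$, marked by the flags at $V$ with these contact orders. We only use tuples $(\beta_V)$ that are \emph{admissible} in the sense of \S\ref{sec-graphs}.

Let $X_x\subset X_V$ be the common zero locus of the $s_i$ with $c_{x,i}>0$. The remaining sections give a smooth morphism
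\[X_x\to\cB_x:=\cA_k^{\{i\ne r(V)\,\mid\,c_{x,i}=0\}}.\]
The two flags of an edge $e$ give the same morphism $X_e\to\cB_e$. Put
\[Y_V=\prod_{x\text{ at }V}X_x,\qquad Y=\prod_VY_V,\qquad\cB=\prod_e\cB_e,\]
and let $D\subset Y$ be the locus where the two coordinates of each edge agree. The diagonal $\cB\to\cB\times\cB$ is an open substack of a log blow-up. We pull it back, in the fs category on the right:
\[\hat Y=Y\times_{\cB\times\cB}\cB,\qquad \widehat{\textstyle\prod}_V\sM_V=\Big(\prod_V\sM_V\Big)\times^{\mathrm{fs}}_{\cB\times\cB}\cB .\]
The second stack is open in a log blow-up of $\prod\sM_V$, and the product obstruction theory gives it a virtual class. The log diagonal $\Delta\colon D\to\hat Y$ is a closed embedding of smooth schemes. Form the Cartesian square
\[\begin{CD}\bigodot_V\sM_V@>>>\widehat{\prod}_V\sM_V\\@VVV@VV{\ev}V\\D@>{\Delta}>>\hat Y.\end{CD}\]

Consider the finite group scheme
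\[G_\Gamma=\operatorname{coker}\Big(\mu_{l_\Gamma}\to\prod_e\mu_{w_e},\ \zeta\mapsto(\zeta^{l_\Gamma/w_e})_e\Big),\qquad |G_\Gamma|=\frac{\prod_ew_e}{l_\Gamma}.\]
It is non-reduced as soon as $p$ divides two of the weights. In \S\ref{sec-glue} we construct morphisms
\[\sM\xleftarrow{\ F\ }\sM_\Gamma\xrightarrow{\ \phi\ }\textstyle\bigodot_V\sM_V\]
with $F$ proper and $\phi$ finite and surjective. The group $G_\Gamma(k)$ acts on $\sM_\Gamma$, transitively on the geometric fibres of $\phi$. Hence $\phi_*$ is an isomorphism on invariant Chow classes \cite[Ex.~1.7.6]{Fu}. We let $\phi^*\alpha$ be the invariant class with $\phi_*\phi^*\alpha=|G_\Gamma|\,\alpha$. If $\phi$ is flat of degree $|G_\Gamma|$, this is the flat pull-back.

\begin{theorem}[Cycle version]\label{thm-cycle}
For every target $X$, in any characteristic,
\[\vir\sM=\sum_{\tau\ \mathrm{rigid}}\ \sum_{(\beta_V)}\frac{l_\Gamma}{|\Aut\tau|}\,F_*\phi^*\Delta^!\,\vir{\widehat{\textstyle\prod}_V\sM_V}\qquad\text{in }A_*(\sM).\]
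Only finitely many of the stacks $\bigodot_V\sM_V$ in this sum are non-empty.
\end{theorem}

\begin{remark}
Let $m=(1,1)$. Rigid tropical curves are then weighted bipartite graphs, the trivial subdivision is adapted, and $\cB$ is a point. Ordering the edges turns the weight $1/|\Aut\tau|$ into $1/|E(\Gamma)|!$. So for $p=0$ we recover the main theorem of \cite{KLR}.
\end{remark}

\subsection{Numerical version}\label{sec-num}
Put $\cB_V=\prod_{x\text{ at }V}\cB_x$. In \S\ref{sec-obs} we choose a sufficiently fine smooth projective subdivision $\cB_V^\dagger\to\cB_V$. Its fs pull-backs are a smooth projective scheme $Y_V^\dagger$ and a log modification $\sM_V^\dagger$ of $\sM_V$ mapping to $Y_V^\dagger$. Let $D^\circ\subset D$ be the locus lying over the open points of all $\cB_x$, and let $D^\dagger$ be its closure in $Y^\dagger=\prod Y_V^\dagger$.

Fix integers $a_j\ge0$, with $a_j=0$ whenever $c_j\ne0$. Write $\psi^a=\prod_j\psi_j^{a_j}$ and
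\[z_V=\ev_*\Big(\prod_{j\text{ at }V}\psi_j^{a_j}\cap\vir{\sM^\dagger_V}\Big)\in A_*(Y_V^\dagger).\]
For $\gamma_j\in H^*(X)$ and $\delta\in H^*(Y_V^\dagger)$, the integral of $\prod_{j\text{ at }V}\gamma_j\cup\delta$ over $z_V$ is a log Gromov--Witten invariant $\langle\prod_{j\text{ at }V}\psi_j^{a_j}\gamma_j\mid\delta\rangle^{X_V}$.

\begin{theorem}[Numerical version]\label{thm-num}
Let $\operatorname{pr}\colon Y^\dagger\to X^n$ be given by the legs. Then
\[\ev_*(\psi^a\cap\vir\sM)=\sum_{\tau\ \mathrm{rigid}}\sum_{(\beta_V)}\frac{\prod_ew_e}{|\Aut\tau|}\operatorname{pr}_*\Big([D^\dagger]\cdot\prod_Vz_V\Big)\qquad\text{in }A_*(X^n).\]
In particular, if $\cl[D^\dagger]=\sum_\nu\bigotimes_V\delta_{V,\nu}$ is a K\"unneth decomposition, then with Koszul signs
\[\Big\langle\prod_j\psi_j^{a_j}\gamma_j\Big\rangle^X_{g,\beta}=\sum_{\tau\ \mathrm{rigid}}\sum_{(\beta_V)}\frac{\prod_ew_e}{|\Aut\tau|}\sum_\nu\pm\prod_V\Big\langle\prod_{j\text{ at }V}\psi_j^{a_j}\gamma_j\Bigm|\delta_{V,\nu}\Big\rangle^{X_V}_{g_V,\beta_V}.\]
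\end{theorem}

\subsection{Arbitrary insertions}\label{sec-all}
Theorems~\ref{thm-found} and \ref{thm-num} compute the invariants of $X_K$ whose insertions come from $H^*(X)=H^*(\fX)$. We now remove this restriction. Let $\fX$ be a model with all $m_i>0$, so that $X_K$ is a smooth projective variety without boundary, and let $n\ge1$. All invariants with descendants $\psi^a$ are integrals against the cohomology class of
\[z_K=\ev_*(\psi^a\cap\vir{\sM(X_K)})\in A^d(X_K^n).\]

Choose a smooth projective subdivision $\Xi$ of the cone
\[\{(x_1,\dots,x_n)\in(\RR^I_{\ge0})^n\mid m\cdot x_1=\dots=m\cdot x_n\}.\]
It defines a projective modification $\cC$ of the $n$-fold fibre power $\cA^{(n)}$ of $\cA$ over $B$. Its pull-back to the fibre power of $\fX$ is a regular projective $B$-scheme $\fE$ with generic fibre $X_K^n$. The special fibre $E$ is supported on a simple normal crossings divisor $\bigcup E_\rho$, indexed by the rays $\rho$ of $\Xi$. Let $\varphi_\rho$ be the piecewise linear function on $\Xi$ which is $1$ on the primitive generator of $\rho$ and $0$ on the other rays.

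The positions of the vertices $V_1,\dots,V_n$ carrying the legs of a tropical curve $\tau$ form a point of $\Xi$. Write $\varphi_\rho(\tau)$ for the value of $\varphi_\rho$ there. Call $\tau$ \emph{$\Xi$-rigid} if it has no deformation preserving both its type and the smallest cone of $\Xi$ containing this point. In \S\ref{sec-van} we lift $D^\circ\to X^n$ canonically to a morphism $D^\circ\to E$, which lands in $E_\rho$ whenever $\varphi_\rho(\tau)>0$. The closure $W\subset Y^\dagger\times E$ of its graph acts as a correspondence. Put
\[\zeta_\rho=\sum_{\tau\ \Xi\text{-rigid}}\ \sum_{(\beta_V)}\varphi_\rho(\tau)\frac{\prod_ew_e}{|\Aut\tau|}\,W_*\Big(\prod_Vz_V\Big)\in A^d(E_\rho).\]
A class in $H^{2d}(E,\QQ_\ell(d))$ is \emph{Tate} if it is Galois invariant for some form of $E$ over a finitely generated subfield of $k$.

\begin{theorem}[Arbitrary insertions]\label{thm-all}
There is a unique Tate class $\zeta\in H^{2d}(E,\QQ_\ell(d))$ with $\zeta|_{E_\rho}=\cl(\zeta_\rho)$ for all $\rho$. The specialization map $H^*(E)\cong H^*(\fE)\to H^*(X_{\overline K})^{\otimes n}$ sends $\zeta$ to $\cl(z_K)$.
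\end{theorem}

Since $\fX$ is regular, $\Pic\fX\to\Pic X_K$ is surjective. After a finite extension of $K$ and a log blow-up, $\beta$ is therefore a single numerical class on $X_{\overline K}$.

\subsection{Log smoothness is needed}
The right hand side of Theorem~\ref{thm-num} is built from $X_{\mathrm{red}}\to\cA_0$ alone, because each $X_V$ is the pull-back of a reduced stack over $\cA_0$. For $p=0$, every regular projective $B$-scheme whose special fibre is supported on a simple normal crossings divisor is log smooth. For $p>0$, no formula in terms of $X_{\mathrm{red}}\to\cA_0$ holds for all such schemes.

\begin{proposition}
Let $p>0$ and $R=k[[t]]$. There are a smooth surface $S$ and regular projective $B$-schemes $\fX_1,\fX_2$ with special fibre $pS$, such that the two morphisms $S\to\cA_0$ are isomorphic, but the generic fibres have different genus one invariants over some curve class of $S$.
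\end{proposition}
\begin{proof}
Take ordinary curves $C_1,C_2$ of genus $1$ and $2$, with connected \'etale $\ZZ/p$-covers $C_i'\to C_i$. Put $S=C_1\times C_2$, $S_1=C_1'\times C_2$ and $S_2=C_1\times C_2'$. Let $B''\to B$ be a totally ramified $\ZZ/p$-cover and let $\fX_i=(S_i\times_kB'')/(\ZZ/p)$. The action is free, so $\fX_i$ is regular with special fibre $pS$.

As $\ZZ/p$ acts trivially on the tangent line of $B''$, the normal bundle $L$ of $S$ is trivial. The trivialization of $L^p$ given by $t$ is then a constant, which is absorbed by rescaling $L$. So the two morphisms to $\cA_0$ are isomorphic.

The geometric generic fibre of $\fX_i$ is $(S_i)_{\overline K}$, and the retraction $\fX_i\to S$ compares curve classes. Take $g=1$, $n=0$ and $\beta=[C_1\times\mathrm{pt}]$. No curve on $S_1$ has degree one over $C_1$, so the first invariant is $0$. For $S_2$ the moduli space is $C_2'$, with obstruction bundle $H^1(\cO_{C_1})\otimes T_{C_2'}$. The second invariant is $\deg T_{C_2'}=-2p$.
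\end{proof}

We make no claim about varieties that have no log smooth model over any finite extension of $K$.

\section{Graphs and tropical curves}\label{sec-graphs}
A \emph{type} $\theta$ consists of a finite connected graph with $n$ numbered legs and vertex genera $g_V$, of total genus $g$, together with subsets $I_V\subset I$ and slopes $u_e\in\ZZ^I$ for the oriented edges. Reversing an edge changes the sign of its slope. Put
\[\sigma_\theta=\Big\{(h_V,l_e)\in\prod_V\RR_{\ge0}^{I_V}\times\prod_e\RR_{\ge0}\Bigm|h_{V'}-h_V=l_eu_e\text{ for every }e\colon V\to V'\Big\}.\]
We only consider types for which $\sigma_\theta$ has a point with all coordinates positive. Then $\sigma_\theta$ spans the solution space of its equations. Let $Q_\theta$ be the monoid dual to its integral points. The coordinate functions $a_{V,i}$ and $q_e$ generate $Q_\theta^{\mathrm{gp}}$. We put $a_{V,i}=0$ for $i\notin I_V$.

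A \emph{tropical curve} $\tau$ is a type together with a rational point of $\sigma_\theta$ with positive coordinates and $m\cdot h_V=1$ for all $V$. We view it as a metric graph mapping to $\RR^I_{\ge0}$, where the $j$-th leg is a ray of slope $c_j$. It is \emph{rigid} if $\sigma_\theta$ is a ray. The length of an edge with $u_e=0$ can be varied freely, so rigid and $\Xi$-rigid curves have no contracted edges. Sums over tropical curves are over isomorphism classes.

Let $N\ge1$, and let $\Sigma$ be a projective subdivision of $\RR^I_{\ge0}$ that is smooth for the lattice $\Lambda=\{x\in\ZZ^I\mid N\text{ divides }m\cdot x\}$. Let $\tilde I$ be the set of primitive generators of its rays, and put $\tilde m_x=m\cdot x/N$ for $x\in\tilde I$. Writing $c_j$ in terms of the generators of a cone containing it gives $\tilde c_j\in\NN^{\tilde I}$.

For a tropical curve $\tau$, insert a \emph{new} bivalent vertex of genus zero at each interior point of an edge or leg where the smallest cone of $\Sigma$ containing the image is not locally constant. Call the result $\tau_\Sigma$. We say that $(N,\Sigma)$ is \emph{adapted} to $\tau$ if $Nh_V\in\tilde I$ for every vertex $V$ of $\tau_\Sigma$.

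\begin{lemma}
Every tropical curve has an adapted subdivision.
\end{lemma}
\begin{proof}
Cut the orthant by rational hyperplanes until the closed cones over all vertices, edges and legs of $\tau$ are unions of cones. Choose $N$ so that $Nh\in\ZZ^I$ for each point $h$ of the image of $\tau$ that lies on a ray. Then perform star subdivisions at all lattice points $Nh$ with $h$ on a bounded cell of this image. Each two-dimensional cone over the image is now generated by some $Nh$ and either $Nh+u$ or $u$, with $u$ primitive in $m^\perp\cap\ZZ^I$. It is smooth because $\Lambda=\ZZ\, Nh\oplus(m^\perp\cap\ZZ^I)$. Finally, a fan has a projective smooth refinement which keeps all of its smooth cones \cite[Thm.~11.1.9]{CLS}.
\end{proof}

Suppose that $\tau$ has no contracted edges and $(N,\Sigma)$ is adapted. Put $\Gamma=\tau_\Sigma$ and $r(V)=Nh_V$, so that $\tilde m_{r(V)}=1$. An edge $e\colon V\to V'$ has slope $w_e\,(r(V')-r(V))$ for a positive integer $w_e$, its \emph{weight}. The $j$-th leg has contact order $\tilde c_j$. After rescaling by $N$, the graph $\Gamma$ is a rigid tropical curve for $(\tilde I,\tilde m)$, with edge lengths $1/w_e$.

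Given classes $\beta_V$, call $V$ \emph{unstable} if $g_V=0$, there are at most two flags at $V$, and $\beta_V$ pushes forward to zero on $X$. The tuple $(\beta_V)$ is \emph{admissible} if the push-forwards add up to $\beta$ and the unstable vertices are exactly the new ones.

It remains to define $\tilde X$. The scheme $B'=\Spec R[t']/(t'^N-t)$ is again a trait with residue field $k$. Let $\tilde\cA$ be the stack defined like $\cA$ from $(\tilde I,\tilde m,B')$, and let $\cA_\Sigma\subset\tilde\cA$ be the open substack given by the cones of $\Sigma$. We have
\[\cA\times_BB'=[\Spec\ZZ[P]/\Spec\ZZ[P^{\mathrm{gp}}]]\times_{\cA^1}B',\qquad P=\NN^I\oplus_{m,\NN,N}\NN.\]
Saturating $P$ is a finite morphism, and dividing the saturation by its torsion does not change the quotient stack. The subdivision is projective. Hence $\cA_\Sigma\to\cA\times_BB'$ is representable and projective, and it is an isomorphism over the open point. This holds whether or not $p$ divides $N$, and the same argument applies to $\cC\to\cA^{(n)}$. We put $\tilde X=X\times_{\cA_0}(\cA_\Sigma)_0$.

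\section{Virtual pull-backs}\label{sec-vir}
Stacks of stable maps to projective schemes are proper quotient stacks with finite diagonal, in any characteristic \cite{AO}, \cite[\S2]{Po}. We recall the intersection theory that we need; compare \cite[App.~B]{Po}.

A stack $\mathscr N$ of finite type with finite diagonal admits a finite surjection from a scheme $Z$ \cite[Thm.~2.7]{EHKV}. Let $A_*(\mathscr N)$ be the rational Chow group of its coarse space. If $\mathscr N$ and $Z$ are integral, $[\mathscr N]$ is the push-forward of $[Z]$ divided by $\deg(Z/\mathscr N)$. Thus $B\mu_p$ has degree $1/p$. Applied smooth locally on the target, this rule defines the push-forward of cycles along proper morphisms of Artin stacks. The group $A_*(\mathscr N)$ is the coequalizer of $A_*(Z\times_{\mathscr N}Z)\rightrightarrows A_*(Z)$, so Chern classes and Gysin maps descend from schemes. For quotient stacks over $k$ these are the groups of \cite{Kr1} tensored with $\QQ$, by \cite[Thm.~3]{EG}.

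Let $\fP$ be the stack of $n$-marked prestable curves of genus $g$ with a morphism to $\cA$. It parametrizes line bundles, sections and a trivialization, so it is algebraic and locally of finite type over $B$. For a model, composition with $\fX\to\cA$ gives a representable morphism $\epsilon\colon M(\fX)\to\fP$. For a target it gives $\epsilon\colon M\to\fP_0$. We write $M$ in both cases in this section.

The stack $M$ is open in the Weil restriction of a smooth scheme along the universal curve $\pi$. The derived Weil restriction \cite[\S19.1]{Lu} therefore gives $\epsilon$ the perfect obstruction theory $(R\pi_*f^*T)^\vee$. Here $f$ is the universal map and $T$ is the tangent bundle over $\cA$, that is, the log tangent bundle. Choose a global resolution $[\mathcal V_0\to\mathcal V_1]$ of $R\pi_*f^*T$ by vector bundles.

Let $\fW\to\fP$ be a morphism with $\fW$ integral, such that $M_\fW=M\times_\fP\fW$ is of finite type with finite diagonal. For a target we assume that $\fW$ lies over $\fP_0$. The normal cone stack of $M_\fW\to\fW$ embeds in $[\mathcal V_1/\mathcal V_0]$. Pull it back to $\mathcal V_1$ and intersect with the zero section. The result is $\epsilon^![\fW]\in A_*(M_\fW)$, and we extend linearly to cycles.

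Over $k$ this is the virtual pull-back of \cite{Ma}. It commutes with flat pull-back and Gysin maps, and is functorial for compatible triples of obstruction theories \cite[Thms.~4.1, 4.3, 4.8]{Ma}. It is compatible with products as in \cite[Prop.~5.7]{BF}. We need two further properties.

\begin{lemma}\label{lem-vir}
\begin{enumerate}
\item The operation $\epsilon^!$ commutes with push-forward along proper morphisms $\fW'\to\fW$, which need not be of Deligne--Mumford type.
\item If $\fD$ is an effective Cartier divisor on $\fW$, then $\epsilon^![\fD]=\fD\cdot\epsilon^![\fW]$ in $A_*(M_\fD)$. This holds over $B$ as well as over $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) It suffices to show that taking the cycle of the cone commutes with push-forward. This is an equality of cycles, so it is smooth local. We may thus assume that $\fW$ is an affine scheme and that $M_\fW$ is closed in $\fW\times\mathbb A^r$. If $\fW'$ is a scheme, the equality is shown in the proof of \cite[Prop.~4.2]{Fu}. In general take a finite surjection $Z\to\fW'$ from an integral scheme, and apply that case to $Z\to\fW$ and, smooth locally, to $Z\to\fW'$.

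(2) The argument is in the spirit of \cite{Kr2}. Consider the deformation of $\fW$ to the normal cone stack, with parameter $u$. It is glued from the deformation spaces of local embeddings, over $B$ as over a field. Let $s$ be the pull-back of the section of $L=\cO(\fD)$ defining $\fD$. For a prime divisor $Z$ of the normalization put $a=\ord_Zu$ and $b=\ord_Zs$. Then $(s^a/u^b)|_Z$ is a non-zero rational section of $L^a|_Z$. The divisors of these sections add up to zero as a cycle. This is the reciprocity law for tame symbols \cite[Chow Homology, The key formula]{St}, which can be checked smooth locally.

The terms with $a=0$ push forward to minus the cone cycle of $[\fD]$. After pull-back to $\mathcal V_1$, the terms with $a>0$ represent the intersection of $\fD$ with the cone cycle of $[\fW]$, in the Chow group of $\mathcal V_1|_{M_\fD}$. Now intersect with the zero section.
\end{proof}

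\section{Stable log maps}\label{sec-log}
Let $C/S$ be a log curve over $B$. A log map $C\to\cA$ is a tuple of sections $\alpha_i\in\Gamma(C,\oM_C)$ with $\sum m_i\alpha_i=\bar t$ \cite[Prop.~5.17]{Ol}. We require slope $c_j$ at the $j$-th marking. Over a geometric point $s$, such a tuple consists of values $a_{V,i}\in\oM_{S,s}$ on the components and slopes at the nodes, subject to $a_{V',i}-a_{V,i}=u_{e,i}q_e$. Here $q_e$ is the smoothing parameter of the node. With $I_V=\{i\mid a_{V,i}\ne0\}$ we obtain a type $\theta$ and a homomorphism $Q_\theta\to\oM_{S,s}$. The map is \emph{basic} if this is an isomorphism for all $s$.

Generization replaces $\sigma_\theta$ by the face on which the coordinates that have become zero vanish. So the $Q_\theta$ are the stalks of a sheaf $\oM'\to\oM_S$, and $\oM'\times_{\oM_S}\cM_S$ is an fs log structure over which the log map is already defined. Hence basicness is an open condition, and every log map is pulled back from a unique basic one. This is the argument of \cite[Props.~1.22, 1.24]{GS}, which involves only monoids; see also \cite{Wi}.

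Let $\fZ$ be the stack of basic log maps to $\cA$. Its log structure is trivial exactly on the \emph{non-degenerate locus} $\fZ^\circ$, where $t$ is invertible, $C$ is smooth and $\operatorname{div}s_i=\sum_jc_{j,i}x_j$. This is the stack of smooth marked curves over $K$. Everything in this section holds as well for a pair, that is, for $\cA^I$ over a field with trivial log structure. One simply omits $t$. The generic fibre of $\cA$ is of this form.

\begin{lemma}\label{lem-Z}
The stack $\fZ$ is algebraic and \'etale over Olsson's stack $\mathcal Log_{\fM_{g,n}\times B}$, where $\fM_{g,n}$ is the log stack of prestable curves. It is integral, normal and Cohen--Macaulay, and $\fZ^\circ$ is dense. The locus of type $\theta$ has codimension $\dim\sigma_\theta$.
\end{lemma}
\begin{proof}
Olsson's stack classifies log curves over $B$ \cite{FK,Ol}. By proper base change, the formation of $\pi_*\oM_C$ commutes with strict base change, so this sheaf is represented by an \'etale algebraic space. The conditions on the $\alpha_i$ and basicness are open. Thus $\fZ$ is log smooth over $B$, and hence log regular \cite[Thm.~8.2]{KK}. The rest follows from \cite[Thm.~4.1]{KK} and the irreducibility of $\fZ^\circ$.
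\end{proof}

Let $\theta$ be a type occurring in $\fZ_0$. Let $\fZ_\theta^\circ$ be the reduced locus of that type, together with an identification of the type with $\theta$. For smooth marked curves $C_V$, let $N_e$ be the tensor product of the cotangent lines at the two flags of $e$. Let $\mathcal T$ be the stack of tuples $(C_V)$ with trivializations $\nu_e$ of all $N_e$, and put $T_\theta=\Hom(Q_\theta^{\mathrm{gp}},\Gm)$.

\begin{lemma}\label{lem-strata}
We have $\fZ^\circ_\theta=[\mathcal T\times\Gm/T_\theta]$, where $\chi\in T_\theta$ sends $(\nu_e,\nu_0)$ to $(\chi(q_e)\nu_e,\chi(\bar t)^{-1}\nu_0)$. The underlying map to $\cA$ is as follows. With edges oriented away from $V$,
\begin{equation}\label{eq-L}
L_i|_{C_V}=\cO\Big(\sum_eu_{e,i}x_e+\sum_jc_{j,i}x_j\Big).
\end{equation}
On $C_V$ the section $s_i$ is zero if $i\in I_V$ and the canonical section otherwise. These bundles are glued at $e$ by $\nu_e^{u_{e,i}}$. The trivialization of $\bigotimes L_i^{-m_i}$ is $\nu_0$ times the canonical one.
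\end{lemma}
\begin{proof}
By log regularity, the reduced locus is the one where all non-units of $\cM_S$ map to zero in $\cO_S$. Locally choose a splitting $\cM_S=Q_\theta\oplus\cO_S^\times$. The choices form a $T_\theta$-torsor. The map to $\mathbf k$ is given by $t=(\bar t,\nu_0)$. The log curve is given by the map from the canonical log structure of the curve to $\cM_S$, which amounts to the trivializations $\nu_e$ \cite{FK}. Explicitly, let $x,y\in\cM_C$ lift coordinates on $C_V,C_{V'}$ at the node, with $xy=(q_e,1)$. Then $\nu_e=dx\otimes dy$. Near the node, $L_i^{-1}$ is generated by $(a_{V,i},1)\,x^{u_{e,i}}=(a_{V',i},1)\,y^{-u_{e,i}}$. Away from special points it is generated by $(a_{V,i},1)$. The description follows.
\end{proof}

\begin{proposition}\label{prop-finite}
The forgetful morphism $\fZ\to\fP$ is finite. Hence $\fZ$ is the normalization of the closure of $\fZ^\circ$ in $\fP$.
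\end{proposition}
\begin{proof}
\emph{Finite type.} Over a quasi-compact open substack of $\fP$ there are finitely many dual graphs and multidegrees of the $L_i$. To bound the slopes, take a point of $\sigma_\theta$ with positive coordinates and suppose $u_{e,i}\ne0$. Choose a number strictly between the $i$-th coordinates of the ends of $e$ and different from all $h_{V,i}$. Add the degrees in \eqref{eq-L} over the vertices below this level. Edges between two such vertices cancel, and all other terms are non-negative. So $|u_{e,i}|$ is at most the degree of $L_i$ on a subcurve. Thus finitely many types occur. Each has a quasi-compact locus by Lemma~\ref{lem-strata}. The stack $\fZ$ is quasi-separated, being \'etale and representable over Olsson's stack.

\emph{Representable and quasi-finite.} Fix the curve and the type. Consider the data $(\nu_e,\nu_0)$ and $(\lambda_e\nu_e,\lambda_0^{-1}\nu_0)$. By Lemma~\ref{lem-strata}, an isomorphism of their underlying maps consists of units $\lambda_{V,i}$ with
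\[\lambda_{V,i}=1\ \ (i\notin I_V),\qquad\lambda_{V',i}=\lambda_{V,i}\lambda_e^{u_{e,i}},\qquad\prod_i\lambda_{V,i}^{m_i}=\lambda_0.\]
The last equation determines $\lambda_0$, and the others are the multiplicative form of the equations of $\sigma_\theta$. The solutions therefore form a diagonalizable group containing $T_\theta$ as a closed subgroup with finite quotient. Hence the fibres are finite. An automorphism over $\fP$ fixes the generators $a_{V,i},q_e$ of $Q^{\mathrm{gp}}_\theta$, so it lies in $T_\theta$. It is trivial because $T_\theta$ acts freely on the solutions. This holds for points with values in any ring, so the morphism is representable.

\emph{Proper.} It suffices to check the valuative criterion for discrete valuation rings $O$ whose generic point maps to the dense open substack $\fZ^\circ$ \cite[Limits of Algebraic Spaces, Refined Noetherian valuative criteria]{St}. Let $(C,L_i,s_i)$ be a generically non-degenerate object of $\fP(O)$. Give $\Spec O$ the log structure $O\setminus0$. The smoothing parameters are non-zero, so $C$ is a log curve over it in a unique way. This log curve is log regular. Sections of $\oM_C$ are therefore the effective Cartier divisors supported on the special fibre and the markings \cite[Thm.~11.6]{KK}, \cite[Prop.~2.6]{Ni}. So the divisors of the $s_i$ define a unique log map, and the associated basic map is an extension.

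Conversely, the log structure of any basic extension is generically trivial, so it maps uniquely to $O\setminus0$. Its pull-back is the log map just constructed. This proves uniqueness.
\end{proof}

We shall use finiteness as follows. If $\fW$ is normal and $\mathfrak S'\to\mathfrak S$ is finite, then a lift of $\fW\to\mathfrak S$ over a dense open substack of $\fW$ extends uniquely to $\fW$.

\begin{proof}[Proof of Theorem~\ref{thm-found}]
As $X\to\cA_0$ is strict, $\sM=M\times_\fP\fZ$, and likewise for $\fX$. Finiteness follows from Proposition~\ref{prop-finite}. We define $\vir\sM=\epsilon^![\fZ_0]$. By Lemma~\ref{lem-Z} this is the class of \cite{GS} when $p=0$. For a model, $\epsilon^![\fZ]$ restricts to $\vir{\sM(X_K)}$. Now apply Lemma~\ref{lem-vir}(2) to $\fD=\fZ_0$.
\end{proof}

\section{Decomposing the special fibre and subdividing the target}\label{sec-subdivide}
Consider a trait in $\fZ$ with generic point in $\fZ^\circ$ and closed point in $\fZ_0$. The valuations of the $a_{V,i}$ and $q_e$, divided by the valuation of $t$, define a tropical curve. It does not change when the trait is extended.

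Let $\fW$ be a normal integral stack over $B$ or $B'$ with a morphism to $\fZ$ that sends the generic point to $\fZ^\circ$. The local ring of a prime divisor in the special fibre, taken on a smooth chart, is such a trait. So the prime divisor has a tropical curve. We decompose the divisor of the uniformizer, $t$ or $t'$ respectively, as
\[[\fW_0]=\sum_\tau[\fW_0]_\tau.\]
By the codimension formula in Lemma~\ref{lem-Z},
\begin{equation}\label{eq-dec}
[\fZ_0]=\sum_{\tau\ \mathrm{rigid}}[\fZ_0]_\tau.
\end{equation}
This is the decomposition of \cite{ACGS1}.

\begin{lemma}\label{lem-push}
Let $\fW$ over $B$ and $\fW'$ over $B'$ be as above, and let $P\colon\fW'\to\fW\times_BB'$ be proper and birational over $\fZ$. Then $P_*[\fW'_0]_\tau=[\fW_0]_\tau$ for every $\tau$.
\end{lemma}
\begin{proof}
The divisor of $t'$ on $\fW\times_BB'$ is $\fW_0$. So $P_*[\fW'_0]=[\fW_0]$ by the projection formula. A prime divisor that dominates another one has the same tropical curve.
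\end{proof}

Fix $(N,\Sigma)$. Let $\tilde\fP$ and $\tilde\fZ$ be the stacks attached to $\tilde\cA$ and the contact orders $\tilde c_j$. Let $\tilde M$ be the stack of stable maps to $\tilde X$ whose class pushes forward to $\beta$, with its morphism $\tilde\epsilon\colon\tilde M\to\tilde\fP_0$.

Let $\overline\fK$ be the stack over $\fP_{B'}$ whose fibre over $C\to\cA$ parametrizes $n$-marked stable maps of genus $g$
\[\tilde C\to C\times_{\cA\times_BB'}\cA_\Sigma\]
such that the projection $c\colon\tilde C\to C$ preserves the markings. Locally on $\fP_{B'}$ it is a disjoint union of proper stacks \cite{AO}. Let $\fK\subset\overline\fK$ be the open substack where $Rc_*\cO_{\tilde C}=\cO_C$, so that $c$ contracts trees of rational curves. A non-degenerate map lifts uniquely to $\cA_\Sigma$. This embeds $\fZ^\circ\times_BB'$ in $\fK$, and we let $\fZ'$ be the normalization of its closure in $\overline\fK$. By Proposition~\ref{prop-finite} we obtain a proper birational morphism
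\[P\colon\fZ'\to\fZ\times_BB'.\]

\begin{lemma}\label{lem-subdiv}
The stack $\fZ'$ maps to $\fK$. Consider a generically non-degenerate trait in $\fZ'$ with closed point in $\fZ'_0$, and let $\tau$ be the tropical curve of $C$. Then the tropical curve of $\tilde C$ is $\tau_\Sigma$, and $c$ contracts exactly the components of the new vertices. In particular, on $\fZ'_0$ the map $c$ is an isomorphism near each marking with $c_j=0$.
\end{lemma}
\begin{proof}
Every point of $\fZ'$ is the limit of a generically non-degenerate trait. Over the trait, $c$ is a proper birational morphism of normal surfaces. So $c_*\cO=\cO$, and $R^1c_*\cO=0$ because $C$ has rational singularities. This proves the first assertion.

Extend the trait so that the new vertices lie at integral distances from the old ones. A new vertex at distance $a$ from $V$ is inserted by blowing up $(x,\varpi^a)$, where $\varpi$ is a uniformizer and $x$ is the coordinate on the branch $V$ at the node or marking. We obtain a prestable curve with tropical curve $\tau_\Sigma$. Each of its edges and legs maps into one cone of $\Sigma$, so the map lifts to $\cA_\Sigma$. The generic point of a new component and one of its special points map to different points of $\cA_\Sigma$. So the lift is stable over $C$, and it equals $\tilde C$ because $\overline\fK$ is separated over $\fP_{B'}$. A leg with $c_j=0$ acquires no new vertex.
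\end{proof}

\begin{lemma}\label{lem-K}
The morphism $\fK\to\tilde\fP$ is \'etale, and $\fZ'=\fK\times_{\tilde\fP}\tilde\fZ$. Moreover $\tilde M=M\times_{\fP_0}\fK_0$, and the obstruction theory of $\epsilon$ pulls back to that of $\tilde\epsilon$.
\end{lemma}
\begin{proof}
Consider an infinitesimal deformation of $\tilde C\to\cA_\Sigma$. Since $R^1c_*\cO=0$, the direct image of the deformed structure sheaf is a flat deformation of $C$. It is the only one to which $c$ extends. For the same reason the deformed $L_i$, their sections and the trivialization descend uniquely along $c$. So $\fK\to\tilde\fP$ is \'etale. If $\tilde C$ is smooth then $c$ is an isomorphism, so the preimage of $\tilde\fZ^\circ$ is $\fZ^\circ\times_BB'$. Closure and normalization commute with \'etale base change, which gives the formula for $\fZ'$.

An object of $M\times_{\fP_0}\fK_0$ defines a map $\tilde C\to\tilde X$. A component on which it is constant is either contracted by $c$, and then stable by the definition of $\fK$, or it maps onto a component of $C$ contracted in $X$ and has at least as many special points as that component. So the map is stable. The inverse is given by stabilizing $\tilde C\to X$ \cite[\S3]{BM}. Finally, composition with $c$ is a morphism of derived Weil restrictions. On tangent complexes it is the isomorphism $R\pi_*f^*T\to R\tilde\pi_*c^*f^*T$.
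\end{proof}

\section{Splitting and gluing}\label{sec-glue}
Fix $\tau$ without contracted edges and an adapted subdivision, and let $\Gamma=\tau_\Sigma$.

Let $\cA_V\subset\tilde\cA_0$ be the zero locus of $s_{r(V)}$. As $\tilde m_{r(V)}=1$, the bundle $L_{r(V)}$ is determined by the others. So $\cA_V\cong\cA_k^{\tilde I\setminus r(V)}$, and $X_V\to\cA_V$ defines the log structure of $X_V$. For a flag $x$ at $V$, let $\cA_x\subset\cA_V$ be the zero locus of the $s_i$ with $c_{x,i}>0$. It is the product of $\cB_x$ with the classifying stack of a torus, and $X_x\to\cA_x$ is smooth. Both flags of an edge give $\cA_e=\cB_e\times B\Gm$. Put
\[\cA_Y=\prod_x\cA_x,\qquad\hat\cA=\cA_Y\times_{\cB\times\cB}\cB,\qquad\cA_D=\prod_e\cA_e\times\prod_{\text{legs }x}\cA_x.\]
The schemes $Y,\hat Y,D$ are smooth over $\cA_Y,\hat\cA,\cA_D$ respectively. The diagonal $\cA_D\to\hat\cA$ is a torsor under a torus with one factor for each edge.

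Let $\fP_V$ be the stack of prestable maps $C_V\to\cA_V$ sending each flag $x$ into $\cA_x$, and let $\fQ=\prod\fP_V$. The stack $\fZ_V$ of basic log maps to $\cA_V$ is finite over $\fP_V$. The stack
\[\fP_\Gamma=\fQ\times_{\cA_Y}\cA_D\]
parametrizes maps to $\tilde\cA_0$ from curves glued along $\Gamma$ that send each $C_V$ into $\cA_V$. It is finite over $\tilde\fP$, because the gluing morphisms for prestable curves are finite.

We compare two normal stacks that are finite over $\fP_\Gamma$. The first is
\[\fZ_\odot=\hat\fZ\times_{\hat\cA}\cA_D,\qquad\text{where}\quad\hat\fZ=\Big(\prod_V\fZ_V\Big)\times^{\mathrm{fs}}_{\cB\times\cB}\cB.\]
Here $\hat\fZ$ is open in a log blow-up of the log smooth stack $\prod\fZ_V$. So it is normal and contains $\prod\fZ_V^\circ$ as a dense open substack. It is finite over the ordinary fibre product, hence over $\fQ\times_{\cA_Y}\hat\cA$. Thus $\fZ_\odot$ is normal and finite over $\fP_\Gamma$, and the preimage $\fZ_\odot^\circ$ of $\prod\fZ_V^\circ$ is dense in it.

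For the second, let $\fZ_\Gamma^\circ$ be the stack of Lemma~\ref{lem-strata} for $\tilde\fZ$ and the type of $\Gamma$. It is locally closed in $\tilde\fZ\times_{\tilde\fP}\fP_\Gamma$. Let $\fZ_\Gamma$ be the normalization of its closure.

\begin{lemma}\label{lem-glue}
The divisor of type $\Gamma$ has multiplicity $l_\Gamma$ in $\tilde\fZ_0$. There is a finite surjective morphism $\fZ_\Gamma\to\fZ_\odot$ over $\fP_\Gamma$ which restricts to a $G_\Gamma$-torsor $\fZ^\circ_\Gamma\to\fZ_\odot^\circ$. The group $G_\Gamma(k)$ acts on $\fZ_\Gamma$, transitively on the geometric fibres.
\end{lemma}
\begin{proof}
A point of the cone of $\Gamma$ is determined by $l=\tilde m\cdot h_V$, and its edge lengths are $l/w_e$. It is integral exactly if $l\in l_\Gamma\ZZ$. So the basic monoid is $\NN$, with $\bar t'=l_\Gamma$ and $q_e=l_\Gamma/w_e$. This gives the multiplicity.

An object of $\fZ_\odot^\circ$ is a tuple of smooth marked curves with an isomorphism, for each edge $e\colon V\to V'$, of the two induced objects of $\cA_e$. These lie over the open point of $\cB_e$, so only the fibres of $L_{r(V')}$ have to be identified. The fibres are $(T_{x_e}C_V)^{w_e}$ and $(T_{x_e}C_{V'})^{-w_e}$. Thus $\fZ_\odot^\circ$ parametrizes trivializations of the lines $N_e^{w_e}$, that is, $\fZ_\odot^\circ=\mathcal T/\prod\mu_{w_e}$.

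By Lemma~\ref{lem-strata}, the morphism $\fZ_\Gamma^\circ\to\fP_\Gamma$ lands in $\fZ^\circ_\odot$ and sends $(\nu_e,\nu_0)$ to $(\nu_0\nu_e^{w_e})_e$. Locally in the flat topology we can normalize $\nu_0=1$. So $\fZ_\Gamma^\circ=\mathcal T/\mu_{l_\Gamma}$, where $\mu_{l_\Gamma}$ acts with the weights $l_\Gamma/w_e$. These have no common factor, so the action is free and we have a $G_\Gamma$-torsor.

The morphism extends because $\fZ_\Gamma$ is normal and $\fZ_\odot$ is finite over $\fP_\Gamma$. The extension is finite. So $\fZ_\Gamma$ is the normalization of $\fZ_\odot$ in $\fZ_\Gamma^\circ$, and $G_\Gamma(k)$ acts on it. The relative spectrum of the invariants is finite and generically purely inseparable over the normal stack $\fZ_\odot$. Hence it maps to $\fZ_\odot$ by a universal homeomorphism, which proves transitivity.
\end{proof}

For classes $(\beta_V)$, let $M_V$ be the stack of stable maps to $X_V$ of class $\beta_V$ sending each flag $x$ into $X_x$. Put $M_\Gamma=(\prod M_V)\times_YD$. Then $\tilde M\times_{\tilde\fP}\fP_\Gamma$ is the disjoint union of the $M_\Gamma$ over the tuples of total class $\beta$. The definitions give
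\[\textstyle\bigodot_V\sM_V=M_\Gamma\times_{\fP_\Gamma}\fZ_\odot,\qquad\text{and we put}\qquad\sM_\Gamma=M_\Gamma\times_{\fP_\Gamma}\fZ_\Gamma.\]
Let $\phi$ be the base change of the morphism of Lemma~\ref{lem-glue}, and write $\epsilon_\Gamma\colon M_\Gamma\to\fP_\Gamma$ for the base change of $\tilde\epsilon$. The class $\epsilon_\Gamma^![\fZ_\Gamma]$ is invariant under $G_\Gamma(k)$. By Lemma~\ref{lem-vir}(1) its push-forward is $|G_\Gamma|\,\epsilon_\Gamma^![\fZ_\odot]$. Therefore
\begin{equation}\label{eq-phi}
\epsilon_\Gamma^![\fZ_\Gamma]=\phi^*\epsilon_\Gamma^![\fZ_\odot].
\end{equation}

Let $\fZ_\Gamma'\subset\fZ'\times_{\tilde\fZ}\fZ_\Gamma$ be the locus where $c(C_V)$ is a point exactly for the new vertices $V$. It is open and closed, since the degree on $C_V$ of the pull-back of a relatively ample bundle on $C$ is locally constant. It is \'etale over $\fZ_\Gamma$ and finite over $\fZ'$.

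\begin{lemma}\label{lem-count}
The push-forward of $\frac{l_\Gamma}{|\Aut\tau|}[\fZ_\Gamma']$ to $\fZ'$ is $[\fZ'_0]_\tau$. Moreover $M\times_{\fP_0}\fZ'_\Gamma$ is the disjoint union of the $\sM_\Gamma$ over the admissible tuples $(\beta_V)$.
\end{lemma}
\begin{proof}
The degree of $\fZ'_\Gamma$ over a component of $\fZ'_0$ is the number of isomorphisms from $\Gamma$ to the tropical curve of $\tilde C$ that match the new vertices with the contracted components. By Lemma~\ref{lem-subdiv} this is $|\Aut\tau|$ if the component has tropical curve $\tau$, and zero otherwise. In the first case the component has multiplicity $l_\Gamma$, by Lemmas~\ref{lem-K} and \ref{lem-glue}.

By Lemma~\ref{lem-K}, $M\times_{\fP_0}\fZ'_\Gamma$ is the locus in $\coprod\sM_\Gamma$ where the stabilization of $\tilde C\to X$ contracts exactly the $C_V$ with $V$ new. On this locus new vertices are unstable. Unstable vertices are always contracted, so they are new, and the tuple is admissible. Conversely, let the tuple be admissible. Then the new $C_V$ are contracted and each old $C_V\to X$ has a stabilization. Gluing these along $\tau$ gives a stable map, so no old $C_V$ is contracted.
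\end{proof}

The morphism $\fZ'_\Gamma\to\fZ'\to\fZ$ now induces the proper morphism $F\colon\sM_\Gamma\to\sM$. Lemmas~\ref{lem-vir}(1), \ref{lem-push}, \ref{lem-K} and \ref{lem-count}, together with \eqref{eq-phi}, give
\begin{equation}\label{eq-main}
\epsilon^![\fZ_0]_\tau=\frac{l_\Gamma}{|\Aut\tau|}\sum_{(\beta_V)}F_*\phi^*\epsilon_\Gamma^![\fZ_\odot].
\end{equation}

\section{Comparing obstruction theories}\label{sec-obs}
Put $\fQ^{\ev}=\fQ\times_{\cA_Y}Y$ and $\fP_\Gamma^{\ev}=\fP_\Gamma\times_{\cA_D}D=\fQ^{\ev}\times_YD$. In the diagram
\[\begin{CD}M_\Gamma@>>>\fP_\Gamma^{\ev}@>>>\fP_\Gamma\\@VVV@VVV\\\prod_VM_V@>{\eta}>>\fQ^{\ev}@>>>\fQ\end{CD}\]
the square is Cartesian and the right hand arrows are smooth. For $\fW$ over $\fQ$, respectively $\fP_\Gamma$, we write $\fW^{\ev}$ for the base change along the corresponding right hand arrow.

Both left hand arrows restrict a map to the points given by the flags, so they come from morphisms of derived Weil restrictions. In the bottom row the relative tangent complex is $\bigoplus_VR\pi_{V*}(f_V^*T(-\sum x))$. In the top row it is $R\pi_*(f^*T\otimes\mathcal I)$, where $\mathcal I$ is the ideal of the markings and of the nodes indexed by $\Gamma$. Here $T$ is the log tangent bundle of $\tilde X$, which restricts to that of $X_V$. As $\mathcal I=\bigoplus_V\cO_{C_V}(-\sum x)$, the top obstruction theory is the pull-back of the bottom one. In each row the triangle of cotangent complexes is a compatible triple. Functoriality therefore gives
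\begin{equation}\label{eq-ev}
\epsilon_\Gamma^![\fZ_\odot]=\eta^![\fZ_\odot^{\ev}],\qquad\vir{\widehat{\textstyle\prod}_V\sM_V}=\eta^![\hat\fZ^{\ev}].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-cycle}]
We have $\hat\fZ^{\ev}=\hat\fZ\times_{\hat\cA}\hat Y$ and $\fZ_\odot^{\ev}=\hat\fZ\times_{\hat\cA}D$. Both $\hat Y$ and $D$ are smooth over $\hat\cA$. So $\Delta$ remains a regular embedding of the same codimension after base change, and $\Delta^![\hat\fZ^{\ev}]=[\fZ_\odot^{\ev}]$. Since $\Delta^!$ commutes with $\eta^!$, equation \eqref{eq-ev} gives
\[\Delta^!\vir{\widehat{\textstyle\prod}_V\sM_V}=\epsilon_\Gamma^![\fZ_\odot].\]
Insert this in \eqref{eq-main} and sum over $\tau$ using \eqref{eq-dec}.

If $\bigodot\sM_V$ is non-empty, so is $\sM_\Gamma$. Then the type of $\tau$ occurs in a fixed quasi-compact open neighbourhood of the image of $\sM$ in $\fZ$. This leaves finitely many rigid, or $\Xi$-rigid, curves $\tau$. For each of them $\coprod\sM_\Gamma$ is proper over $\sM$, so finitely many tuples occur.
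\end{proof}

We turn to the numerical formula. Replace $\fP_V$ by a quasi-compact open substack containing the image of $M_V$. Evaluation $\fZ_V\to\cB_V$ is a log morphism, since it involves only indices of contact order zero. It maps each of the finitely many cones $\sigma_\theta$ linearly to the orthant of $\cB_V$. Choose a smooth projective subdivision of this orthant in which all of these images are unions of cones. This defines $\cB_V^\dagger$. Let $\fZ_V^\dagger$ be the induced log modification of $\fZ_V$. Then $\sM_V^\dagger=M_V\times_{\fP_V}\fZ_V^\dagger$, and $\vir{\sM_V^\dagger}$ is the virtual pull-back of $[\fZ_V^\dagger]$. Put
\[\fN=\Big(\prod_V\fZ_V^\dagger\Big)^{\ev},\qquad\fU=\Big(\prod_V\fZ_V^\circ\Big)\times_{\cA_Y}D^\circ.\]
The stack $\fU$ is smooth, and it is open and dense in $\fZ_\odot^{\ev}$.

\begin{lemma}\label{lem-flat}
Let $W$ be a reduced projective scheme over $Y^\dagger$ containing $D^\circ$ as a dense open subscheme. Then the cycle $[\fN\times_{Y^\dagger}W]$ is the closure of $[\fU]$. The refined product over the smooth scheme $Y^\dagger$ satisfies
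\[[W]\cdot\prod_V\vir{\sM_V^\dagger}=\eta^![\fN\times_{Y^\dagger}W].\]
\end{lemma}
\begin{proof}
We first show that $\fZ_V^\dagger\to\cB_V^\dagger$ is flat, following \cite[\S4]{AK}. A cone of $\fZ_V^\dagger$ is the preimage in some $\sigma_\theta$ of a cone $\kappa$ of the subdivision. Its image is a convex union of faces of $\kappa$, hence a face. So cones map onto cones, and the preimage of a point of $\cB_V^\dagger$ of codimension $b$ has codimension at least $b$. On the toric charts of $\cB_V^\dagger$ the morphism is therefore equidimensional. Its source is Cohen--Macaulay and its target is smooth, so it is flat.

It remains flat when we multiply the target by the classifying stack of a torus, as one sees on the associated torsor. By base change, $\fN\to Y^\dagger$ is flat. Hence $[W]\cdot[\fN]=[\fN\times_{Y^\dagger}W]$. As in \eqref{eq-ev} we have $\eta^![\fN]=\prod\vir{\sM_V^\dagger}$, and the formula follows since $\eta^!$ commutes with refined products.

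By flatness, all generic points of $\fN\times_{Y^\dagger}W$ lie over $D^\circ$. The smooth scheme $D^\circ$ maps into the open substack of $\cA_Y$ which is the classifying stack of a torus, so $D^\circ\to\cA_Y$ is smooth. Thus $\fN\times_{Y^\dagger}D^\circ$ is smooth over $\prod\fZ_V^\dagger$, and $\fU$ is dense in it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-num}]
The composite of $F$ with $\sM\to M$ factors through $\phi$ and through the morphism $M_\Gamma\to M$ that glues and stabilizes. Since $l_\Gamma|G_\Gamma|=\prod w_e$, equation \eqref{eq-main} shows that $\epsilon^![\fZ_0]_\tau$ and
\[\frac{\prod_ew_e}{|\Aut\tau|}\sum_{(\beta_V)}\eta^![\fZ_\odot^{\ev}]\]
have the same push-forward to $M$.

Both $[\fZ_\odot^{\ev}]$ and $[\fN\times_{Y^\dagger}D^\dagger]$ push forward to the closure $\overline\fU$ of $\fU$ in $\fP_\Gamma^{\ev}$. By Lemmas~\ref{lem-vir}(1) and \ref{lem-flat}, the classes $\eta^![\fZ_\odot^{\ev}]$ and $[D^\dagger]\cdot\prod\vir{\sM_V^\dagger}$ have the same push-forward to the preimage of $\overline\fU$ in $M_\Gamma$. This preimage is the image of $\sM_\Gamma$. On it, stabilization is an isomorphism near the markings with $c_j=0$, by Lemma~\ref{lem-subdiv}. So $\psi^a$ pulls back to the product of the corresponding classes on the $M_V$. Cap with it and push forward to $X^n$. This gives the first formula, and the K\"unneth formula on $Y^\dagger$ gives the second.
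\end{proof}

\section{Vanishing cohomology}\label{sec-van}
We use the notation of \S\ref{sec-all}, and restrict all stacks of maps to $\tilde\cA$ to the open substacks of maps landing in $\cA_\Sigma$. Let $\cC_\rho\subset\cC$ be the divisor of the ray $\rho$, so that $E_\rho$ is its preimage in $\fE$.

Fix a $\Xi$-rigid curve $\tau$ and an adapted subdivision. Let $\mathcal U_j\subset\cA_\Sigma$ be the open substack where $s_i\ne0$ for all $i\ne r(V_j)$. As $r(V_j)$ has multiplicity one, $\mathcal U_j\cong B'$. The maps $\mathcal U_j\to\cA$ therefore give a morphism $B'\to\cA^{(n)}$. By properness it lifts uniquely to
\[b\colon B'\to\cC.\]
The order of $\cC_\rho$ along $b$ is $N\varphi_\rho(\tau)$. On $D^\circ$ the $j$-th leg maps to $\mathcal U_j$. So $b$ lifts $D^\circ\to X^n$ to $E$, and into $E_\rho$ if $\varphi_\rho(\tau)>0$. This is the morphism used in \S\ref{sec-all}.

Evaluation maps each cone $\sigma_\theta$ linearly to the support of $\Xi$. Let $\fZ^\sharp\to\fZ$ be the log modification given by the preimages of the cones of $\Xi$. It maps to $\cC$, so $M(\fX)\times_\fP\fZ^\sharp$ maps properly to $\fE$. Put
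\[z=\ev_*(\psi^a\cap\epsilon^![\fZ^\sharp])\in A^d(\fE).\]
Its restriction to the generic fibre is $z_K$.

\begin{lemma}\label{lem-comp}
We have $E_\rho\cdot z=\zeta_\rho$ in $A^d(E_\rho)$.
\end{lemma}
\begin{proof}
The stack $\fZ^\sharp$ is log regular, so the components of its special fibre correspond to rays of the subdivided cones. Their tropical curves are thus $\Xi$-rigid. Along a component with tropical curve $\tau$, the order of the pull-back of $\cC_\rho$ is $\varphi_\rho(\tau)$ times the order of $t$. Lemma~\ref{lem-vir}(2) and the projection formula give
\[E_\rho\cdot z=\sum_{\tau\ \Xi\text{-rigid}}\varphi_\rho(\tau)\ev_*\big(\psi^a\cap\epsilon^![\fZ^\sharp_0]_\tau\big).\]

Fix $\tau$ with $\varphi_\rho(\tau)>0$. Let $\fZ''$ be the normalization of the closure of the non-degenerate locus in $\fZ'\times_\fZ\fZ^\sharp$. By Lemma~\ref{lem-push}, $[\fZ''_0]_\tau$ pushes forward to $[\fZ_0^\sharp]_\tau$.

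Let $\mathfrak V\subset\fZ'$ be the open substack where the $j$-th marking of $\tilde C$ maps to $\mathcal U_j$ for all $j$. On $\mathfrak V$ the evaluation lifts to $\cC$ through $b$. Since $\fZ^\sharp$ is finite over $\fZ\times_{\cA^{(n)}}\cC$, the morphism $\fZ''\to\fZ'$ is finite and birational over $\mathfrak V$, hence an isomorphism there. By Lemma~\ref{lem-subdiv}, the generic points of $[\fZ''_0]_\tau$ and $[\fZ'_0]_\tau$ lie over $\mathfrak V$. So the image of $[\fZ''_0]_\tau$ in $\fZ'\times_{\cA^{(n)}}\cC_\rho$ is the closure of the lift of $[\fZ'_0]_\tau$ through $b$.

The proof of Theorem~\ref{thm-num} passed through the cycles
\[[\fZ'_0]_\tau,\quad[\fZ'_\Gamma],\quad[\fZ_\Gamma],\quad[\fZ_\odot],\quad[\fZ_\odot^{\ev}],\quad[\overline\fU].\]
At all their generic points the $j$-th marking maps to $\mathcal U_j$. Replace each cycle by the closure of its lift through $b$, in the base change along $\cC_\rho\to\cA^{(n)}$. Consecutive cycles are related by a generically finite proper push-forward or by a smooth pull-back. These relations can be checked at generic points, so they hold for the lifts with the same coefficients.

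By Lemma~\ref{lem-flat}, the lift of $[\overline\fU]$ is the push-forward of $[\fN\times_{Y^\dagger}W]$, where $W$ is the closure of the graph of $D^\circ\to E_\rho$. Applying the virtual pull-backs as before, we obtain
\[\ev_*\big(\psi^a\cap\epsilon^![\fZ^\sharp_0]_\tau\big)=\frac{\prod_ew_e}{|\Aut\tau|}\sum_{(\beta_V)}W_*\Big(\prod_Vz_V\Big).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-all}]
The scheme $\fE$ is regular and projective over $B$, so its coherent sheaves have finite locally free resolutions. For an integral subscheme $Z$ of codimension $d$ we have $\ch_d(\cO_Z)\cap[\fE]=[Z]$ \cite[\S18.1, \S20.1]{Fu}. Hence $z=\ch_d(\xi)\cap[\fE]$ for some $\xi\in K^0(\fE)_\QQ$. Let $\zeta$ be the $\ell$-adic class $\ch_d(\xi|_E)$. It is Tate, because vector bundles on $E$ are defined over a finitely generated field. By Lemma~\ref{lem-comp} it restricts to $\cl(\zeta_\rho)$ on $E_\rho$. Its specialization is $\ch_d(\xi|_{X^n_{\overline K}})=\cl(z_K)$.

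For uniqueness, use the Mayer--Vietoris spectral sequence of the closed cover $\{E_\rho\}$. It filters the kernel of
\[H^{2d}(E,\QQ_\ell(d))\to\bigoplus_\rho H^{2d}(E_\rho,\QQ_\ell(d))\]
by subquotients of sums of groups $H^{2d-r}(E_{\rho_0}\cap\dots\cap E_{\rho_r},\QQ_\ell(d))$ with $r\ge1$. These intersections are smooth and projective. After spreading out over a finitely generated ring, the groups are pure of weight $-r$ \cite{De}. So the kernel contains no non-zero Tate class.
\end{proof}

\end{document}
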